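\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,enumitem,hyperref}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\slr}{\mathrm{SL}(2,\RR)}
\newcommand{\slc}{\mathrm{SL}(2,\CC)}
\newcommand{\Teich}{\mathscr{T}(M)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
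\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Projective structures along the conformal limit]{Projective structures along the conformal limit of an arbitrary $\slr$-Higgs bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silva and Gothen showed that the flat connections $\nabla_{\hbar,R}$ in the conformal limit of an $\slr$-Higgs bundle $(L,\alpha,\beta)$ are holonomies of branched complex projective structures, provided that $\Div(\alpha)\geq\Div(\beta)$. Outside the Hitchin components this condition is nowhere dense. We remove it. For every polystable Higgs bundle with $\deg(L)\geq0$ and $\beta\neq0$ we construct such structures, with branching divisor $\Div(\beta)$, for $|\hbar R|$ below a constant which depends only on the Riemann surface. When $\deg(L)>0$, the range of parameters we obtain is optimal up to this constant among holomorphic families. We also show that the full range $|\hbar R|\leq1$ is attained on an open subset of the moduli space containing the earlier locus, and that it fails in general.
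\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of a surface group is often best understood as the holonomy of a geometric structure. Higgs bundles are well suited to finding such structures, because they single out sections of the flat bundle whose transversality can be tested. The model is Hitchin's description of Teichm\"uller space \cite{Hit87}, which Biswas, Bradlow, Dumitrescu and Heller \cite{BBDH21} extended to branched hyperbolic structures. This paper concerns the complex projective structures that appear along Gaiotto's conformal limit.

Let $X$ be a closed Riemann surface of genus $g\geq2$, with canonical bundle $K$ and underlying smooth surface $M$. An $\slr$-Higgs bundle on $X$ is a triple $(L,\alpha,\beta)$, where $L$ is a holomorphic line bundle, $\alpha\in H^0(L^2K)$ and $\beta\in H^0(L^{-2}K)$. It determines flat connections $\nabla_{\hbar,R}$ on $L\oplus L^{-1}$, for $\hbar\in\CC^*$ and $R>0$, and $\nabla_{1,1}$ is the one given by the non-abelian Hodge correspondence. The conformal limit $\nabla_{\hbar,0}=\lim_{R\to0}\nabla_{\hbar,R}$ was introduced in \cite{Gai14} and shown to exist in \cite{DFK21,CW19,SG24}. If $\deg(L)\geq0$ and $\beta\neq0$, the pair $(\nabla_{\hbar,0},L)$ is a partial oper, which defines a branched projective structure on $X$ with branching divisor $\Div(\beta)$.

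Silva and Gothen \cite{SG24} proved that, under the hypothesis
\begin{equation}\label{eq:div}
\Div(\alpha)\geq\Div(\beta),
\end{equation}
the subbundle $L$ defines such a structure for all $|\hbar R|\leq1$ (for $|\hbar R|<1$ if $\deg(L)=0$). The structure is compatible with a deformation $X_\mu$ of $X$, and it is hyperbolic when $|\hbar R|=1$. El Emam and Sagman \cite[Theorem 1.5]{ES26} recently recovered this result by means of complex harmonic maps. They extended it to a larger disc of parameters and to open surfaces, and proved that the structures vary holomorphically. On a closed surface their hypothesis on the harmonic map again implies \eqref{eq:div}.

Condition \eqref{eq:div} is automatic in the Hitchin components and nowhere dense in all the others. When it fails, the map defined by $L$ has folds for every $R>0$, and \cite[Section 6.4]{SG24} asks which structures remain. General theory says little here. A single non-elementary representation can be realised with any branch data of the right parity \cite{GKM00,LF21}, but this produces no family. Deforming the partial oper gives a family only for an uncontrolled range of $R$, which depends on $\hbar$ and on the Higgs bundle. Compactness does not help, because the connections have a pole at $\hbar=0$ and the moduli space is not compact.

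Our approach is to bend $L$. We replace it by the graph of $\hbar R^2v$, where $v$ is a section of $L^{-2}$ that does not depend on $\hbar$. The range of parameters for which this graph is transverse is controlled by one number, the \emph{distortion} of $v$, and the main work is to bound the distortion uniformly on the moduli space. To state the results, let
\[
\Lambda(R)=\|R^2\alpha\|_{L^2}\big/\|\beta\|_{L^2},
\]
with the norms taken in the harmonic metric of $(L,R^2\alpha,\beta)$. One always has $\Lambda(R)\leq1$.

\begin{theorem*}
There is a constant $c=c(X)>0$ such that the following holds for every polystable $\slr$-Higgs bundle $(L,\alpha,\beta)$ on $X$ with $0\leq\deg(L)\leq g-1$ and $\beta\neq0$.
\begin{enumerate}
\item Whenever $|\hbar R|^2\Lambda(R)\leq c$, and in particular whenever $|\hbar R|^2\leq c$, there is a branched projective structure $\cP(\hbar,R)$ with the holonomy of $\nabla_{\hbar,R}$ and with branching divisor $\Div(\beta)$. It is compatible with $X_\mu$, for a Beltrami differential $\mu(\hbar,R)$ which is holomorphic in $\hbar^2$.
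\item The family $\cP(\hbar,R)$ is continuous, $\cP(\hbar,0)$ is the partial oper $(\nabla_{\hbar,0},L)$, and $\cP(\hbar,R)$ is a branched hyperbolic structure if $|\hbar R|=1$.
\item Let $\deg(L)>0$ and $R_1>0$. A family as in (1) and (2) exists on the whole range $|\hbar R|\leq1$, $R\leq R_1$, for all Higgs bundles in an open subset of the moduli space which contains those satisfying \eqref{eq:div}.
\item If $\deg(L)>0$ and $\alpha\neq0$, then (1) is false for every $c>1$. If $0<\deg(L)<g-1$, then $c$ cannot be chosen independently of $X$, and there are surfaces $X$ and Higgs bundles of this degree for which no such family exists on $|\hbar R|<1$.
\end{enumerate}
\end{theorem*}

In (1) and (4) the Beltrami differential is understood to tend to zero with $\hbar$. Statements (1) and (2) are Theorem~\ref{thm:main}, and (3) is Corollary~\ref{cor:open}. Under \eqref{eq:div} one may take $v=0$, which gives back the family of \cite{SG24}. Statement (4) follows from Corollary~\ref{cor:radius} and Proposition~\ref{prop:degenerate}, which apply even if the branch points are allowed to move. Thus, for $\deg(L)>0$, the largest disc in the $\hbar^2R^2$-plane carrying a holomorphic family has radius between $c/\Lambda(R)$ and $1/\Lambda(R)$, and \eqref{eq:div} cannot simply be deleted from the theorem of \cite{SG24}. We do not decide whether a merely continuous family always exists on $|\hbar R|<1$.

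Several ingredients are borrowed. The rescaling in Section~\ref{sec:prelim} is from \cite{SG24}. The upper bound in Lemma~\ref{lem:local} is a form of Ahlfors' lemma and of Simpson's main estimate \cite{Sim90}. Geodesic interpolation of Lipschitz maps is used as in \cite{GK17}. The Serre duality pairing behind Theorem~\ref{thm:distance} is familiar from the study of stability along isomonodromic deformations \cite{BHH16}.

The paper is organised as follows. Section~\ref{sec:limit} recalls the conformal limit and defines the distortion. Section~\ref{sec:bps} gives a transversality criterion. The families are constructed in Section~\ref{sec:main}, using a uniform estimate which is proved in Section~\ref{sec:uniform}. Section~\ref{sec:geometry} treats the associated curves in Teichm\"uller space, the obstructions to enlarging the range, and the real case $|\hbar R|=1$.

\section{The conformal limit}\label{sec:limit}

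\subsection{Preliminaries}\label{sec:prelim}
From now on a \emph{Higgs bundle} is a polystable triple $(L,\alpha,\beta)$ with $d=\deg(L)\geq0$ and $\beta\neq0$. Polystability is automatic if $d>0$, and it means $\alpha\neq0$ if $d=0$ \cite[Section 2.2 and Proposition 5.1]{SG24}. The \emph{harmonic metric} \cite{Hit87} is the unique Hermitian metric $h$ on $L$ which satisfies, in a holomorphic frame and a local coordinate,
\begin{equation}\label{eq:vortex}
(\log h)_{z\bar z}=|\alpha(z)|^2h^2-|\beta(z)|^2h^{-2}.
\end{equation}
The linearisation of this equation is invertible, so $h$ depends continuously on the Higgs bundle in the $C^\infty$ topology.

Put $\alpha^*=\bar\alpha h^2$ and $\beta^*=\bar\beta h^{-2}$. Pointwise norms are taken with respect to $h$. Thus $|\alpha|=h|\alpha(z)||dz|$ and $|\beta|=h^{-1}|\beta(z)||dz|$ are length elements, and products of two of them are integrated against $dx\,dy$. We write $\|\cdot\|$ for the $L^2$-norm. Integrating \eqref{eq:vortex} gives
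\begin{equation}\label{eq:degree}
\|\beta\|^2-\|\alpha\|^2=\pi d,\qquad\text{so that}\qquad \Lambda:=\|\alpha\|/\|\beta\|\leq1 .
\end{equation}
For every $\zeta\in\CC^*$ the following connection on $E=L\oplus L^{-1}$ is flat:
\begin{equation}\label{eq:twistor}
\nabla_\zeta=\mathrm d+\begin{pmatrix}\partial\log h&\zeta^{-1}\alpha+\zeta\beta^*\\ \zeta^{-1}\beta+\zeta\alpha^*&-\partial\log h\end{pmatrix}.
\end{equation}

Let $h(R)$ be the harmonic metric of $(L,R^2\alpha,\beta)$. By \cite[Proposition 2.9]{SG24}, the connections of the conformal limit are
\[
\nabla_{\hbar,R}=\mathrm d+\begin{pmatrix}\partial\log h(R)&\hbar^{-1}\alpha+\hbar\bar\beta h(R)^{-2}\\ \hbar^{-1}\beta+\hbar R^4\bar\alpha h(R)^2&-\partial\log h(R)\end{pmatrix}.
\]
We set
\[
\zeta=\hbar R,\qquad s=\zeta^2 .
\]
The constant gauge transformation $\mathrm{diag}(R^{1/2},R^{-1/2})$ takes $\nabla_{\hbar,R}$ to the connection $\nabla_\zeta$ of $(L,R^2\alpha,\beta)$. It takes the line spanned by $(1,\hbar R^2v)$ to the line spanned by $(1,\zeta v)$. An invariant written as a function of $R$, such as $\Lambda(R)$, always refers to the Higgs bundle $(L,R^2\alpha,\beta)$.

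We use two results of Silva and Gothen.

\begin{theorem}[{\cite[Sections 2.2, 4 and 5]{SG24}}]\label{thm:SG}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item As $R\to0$, the metric $h(R)$ converges if $d>0$, and $Rh(R)$ converges if $d=0$. The family $\nabla_{\hbar,R}$ extends continuously to $R=0$, and $L$ is a holomorphic subbundle for $\nabla_{\hbar,0}$, with second fundamental form $\hbar^{-1}\beta$.
\item If \eqref{eq:div} holds, then $\sup_X|\alpha|/|\beta|$ is less than $1$ for $d>0$ and equal to $1$ for $d=0$.
\end{enumerate}
\end{theorem}

\subsection{The distortion}
A smooth section $w$ of $L^{-2}$ has a graph $L_w\subset E$, spanned by $(1,w)$. The second fundamental form of $L_w$ for a connection $\mathrm d+B$ is the $L^{-2}$-valued $1$-form
\[
W=\mathrm dw+B_{21}+(B_{22}-B_{11})w-B_{12}w^2 .
\]
Let $\mathrm d_h$ be the Chern connection of $L^{-2}$. For a section $v$ of $L^{-2}$ and $\tau\in\CC^*$ define
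\[
Dv=\mathrm d_hv+\alpha^*-\alpha v^2,\qquad D_\tau v=Dv+\tau\beta-\tau^{-1}\beta^*v^2 .
\]
By \eqref{eq:twistor}, the second fundamental form of $L_{\zeta v}$ for $\nabla_\zeta$ is
\begin{equation}\label{eq:W}
W=\zeta D_{1/s}v=\zeta^{-1}\bigl(\beta+s\,Dv-s^2\beta^*v^2\bigr).
\end{equation}
In particular each $D_\tau$ is a flat connection on the $\cp$-bundle which compactifies $L^{-2}$. On a disc in $X$, the equation $D_\tau v=0$ therefore has a solution with any prescribed value at one point. This solution may have poles.

Let $\DD\subset L^{-2}$ be the bundle of unit discs. Give its fibres the Poincar\'e metric $|\cdot|_\hyp=|\cdot|/(1-|v|^2)$, of curvature $-4$. The vector fields $a-\bar av^2$ on the unit disc are Killing fields. Hence $D$, $D_1$ and $D_{-1}$ are connections on $\DD$ whose parallel transport is isometric. Unlike the other two, $D$ is not flat.

\begin{definition}
The \emph{distortion} of a smooth section $v$ of $\DD$ is the smallest $\kappa(v)\in[0,\infty]$ such that
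\[
|Dv(\xi)|_\hyp\leq\kappa(v)\,|\beta(\xi)|\qquad\text{for all }\xi\in TM .
\]
The \emph{distortion} of the Higgs bundle is $\kappa=\inf_v\kappa(v)$.
\end{definition}

\begin{example}\label{ex:zero}
The zero section has $Dv=\alpha^*$, so its distortion is $\sup_X|\alpha|/|\beta|$. This is finite exactly when \eqref{eq:div} holds. By Theorem~\ref{thm:SG}, condition \eqref{eq:div} implies $\kappa<1$ for $d>0$, and $\kappa\leq1$ for $d=0$.
\end{example}

\begin{lemma}\label{lem:convex}
Let $v_0,v_1$ be sections of $\DD$, and let $\chi$ be a smooth function with values in $[0,1]$. Let $v_\chi$ be the point at fraction $\chi$ of the geodesic segment from $v_0$ to $v_1$ in each fibre. Then $|v_\chi|\leq\max(|v_0|,|v_1|)$ and
\[
|Dv_\chi(\xi)|_\hyp\leq(1-\chi)|Dv_0(\xi)|_\hyp+\chi|Dv_1(\xi)|_\hyp+|\mathrm d\chi(\xi)|\dist(v_0,v_1).
\]
\end{lemma}

\begin{proof}
The first claim holds because hyperbolic balls are convex. For the second, trivialise $\DD$ by $D$-parallel transport along a path tangent to $\xi$. The sections become paths in the hyperbolic plane, and the inequality follows from the convexity of its distance function.
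\end{proof}

\section{Branched projective structures and line subbundles}\label{sec:bps}

\subsection{Beltrami differentials and developing maps}
A Beltrami differential is a measurable section $\mu$ of $\overline K\otimes K^{-1}$ with $\|\mu\|_\infty<1$. It defines a Riemann surface structure $X_\mu$ on $M$. By Stoilow factorisation, the holomorphic functions on $X_\mu$ are the continuous $W^{1,2}_{\mathrm{loc}}$ solutions of $f_{\bar z}=\mu f_z$ \cite[Chapter 5]{AIM09}. The class of $X_\mu$ in the Teichm\"uller space $\Teich$ depends holomorphically on $\mu$. The Teichm\"uller distance $d_T(X,Y)$ is the minimum of $\artanh\|\mu\|_\infty$ over all $\mu$ representing $Y$.

A \emph{branched projective structure} compatible with a Riemann surface $Y$ is given by a representation $\pi_1(M)\to\mathrm{PSL}(2,\CC)$ and a non-constant equivariant holomorphic map $\widetilde Y\to\cp$, called the developing map. Its \emph{branching divisor} is the ramification divisor of this map. The structure is \emph{hyperbolic} if the developing map takes values in an invariant round disc. A family of structures is continuous if the developing maps can be normalised so as to vary continuously, uniformly on compact sets.

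When the holonomy is that of a flat $\slc$-connection on $E$, a developing map is the same thing as a non-flat line subbundle $L'\subset E$ which is holomorphic over $Y$; see \cite[Section 3.3]{SG24}. The branching divisor is the divisor of the second fundamental form of $L'$, so it has degree $2g-2-2\deg(L')$. If the connection and the subbundle vary continuously, so does the structure.

\subsection{A transversality criterion}

\begin{lemma}\label{lem:criterion}
Let $W$ be the second fundamental form of $L_w$ for a flat $\slc$-connection on $E$. Suppose there are constants $\lambda\in\CC^*$ and $\theta<1$ such that
\[
|W(\xi)-\lambda\beta(\xi)|\leq\theta\,|\lambda\beta(\xi)|\qquad\text{for all }\xi\in TM .
\]
Then $\mu=W^{0,1}/W^{1,0}$ satisfies $\|\mu\|_\infty\leq\theta$, and $L_w$ defines a branched projective structure compatible with $X_\mu$, with branching divisor $\Div(\beta)$.
\end{lemma}

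\begin{proof}
Away from the zeros of $\beta$ write $W=\lambda\beta(z)\bigl((1+A)\,dz+B\,d\bar z\bigr)$. The hypothesis says that $|A|+|B|\leq\theta$. Hence $|\mu|\leq|B|/(1-|A|)\leq\theta$.

Near any point, write $(1,w)$ as $(\sigma_1,\sigma_2)$ in a flat unimodular frame with $\sigma_1\neq0$. The map defined by $L_w$ is $f=\sigma_2/\sigma_1$, and $\mathrm df=W/\sigma_1^2$. So $f$ is a smooth non-constant solution of $f_{\bar z}=\mu f_z$, and it is holomorphic on $X_\mu$. Where $\beta\neq0$ its Jacobian is positive, so there is no branching there.

Let $p$ be a zero of $\beta$ of order $m$, and let $n$ be the local degree of $f$ at $p$. A small circle about $f(p)$ pulls back to a smooth Jordan curve about $p$, which covers it $n$ times. The tangent to this curve turns once, while the tangent to its image turns $n$ times. Thus $\mathrm df$ has winding number $n-1$ along the curve, as a loop in $\mathrm{GL}^+(2,\RR)$. Since $|f_{\bar z}|<|f_z|$, this is also the winding number of $f_z=\lambda\beta(z)(1+A)/\sigma_1^2$. That number is $m$, because $|A|<1$. Hence $n-1=m$.
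\end{proof}

\section{Branched projective structures coming from the conformal limit}\label{sec:main}

\begin{definition}\label{def:family}
An \emph{interpolating family} over a set $\mathscr D\subset\CC^*\times[0,\infty)$ is a continuous family of branched projective structures $\cP(\hbar,R)$, for $(\hbar,R)\in\mathscr D$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cP(\hbar,R)$ has the holonomy of $\nabla_{\hbar,R}$ and branching divisor $\Div(\beta)$.
\item $\cP(\hbar,R)$ is compatible with $X_{\mu(\hbar,R)}$. For fixed $R$, the differential $\mu$ is a holomorphic function of $s=\hbar^2R^2$ which vanishes at $s=0$.
\item $\cP(\hbar,0)$ is the partial oper $(\nabla_{\hbar,0},L)$.
\item $\cP(\hbar,R)$ is hyperbolic whenever $|\hbar R|=1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $c=c(X)>0$ such that the following holds for every Higgs bundle $(L,\alpha,\beta)$ on $X$.
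\begin{enumerate}
\item There is an interpolating family over $\{|\hbar R|^2\Lambda(R)\leq c\}$.
\item If $k$ is a constant with $\kappa(R)<k$ for $0<R\leq R_1$, there is an interpolating family over $\{R\leq R_1,\ |\hbar R|\leq1,\ k|\hbar R|^2\leq1\}$.
\end{enumerate}
In both cases $\cP(\hbar,R)$ is defined by the graph of $\hbar R^2v_R$, for a section $v_R$ of $L^{-2}$ which is independent of $\hbar$.
\end{theorem}

We first treat a single value of $R$.

\begin{proposition}\label{prop:single}
Let $v$ be a section of $\DD$ of finite distortion, and suppose that
\begin{equation}\label{eq:theta}
\theta:=\max_X\Bigl(|s|\,\kappa(v)\,(1-|v|^2)+|s|^2|v|^2\Bigr)<1 .
\end{equation}
Then $(\nabla_\zeta,L_{\zeta v})$ is a branched projective structure with branching divisor $\Div(\beta)$. It is compatible with $X_\mu$, where
\begin{equation}\label{eq:mu}
\mu=\frac{s\,(\bar\partial v+\alpha^*)-s^2\beta^*v^2}{\beta+s\,(\partial_hv-\alpha v^2)},\qquad\|\mu\|_\infty\leq\theta .
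\end{equation}
If $|s|=1$, the structure is hyperbolic.
\end{proposition}

\begin{proof}
By \eqref{eq:W} we have $|\zeta W(\xi)-\beta(\xi)|\leq\theta|\beta(\xi)|$, so Lemma~\ref{lem:criterion} applies with $\lambda=\zeta^{-1}$. If $|\zeta|=1$, then $\nabla_\zeta$ preserves the Hermitian form $h\oplus(-h^{-1})$, of signature $(1,1)$. This form is positive on $L_{\zeta v}$, since $|v|<1$. The developing map therefore takes values in the disc of positive lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha=0$ we take $v_R=0$, so assume $\alpha\neq0$. Let $I$ be $(0,\infty)$ or $(0,R_1]$, and let $k$ and $\delta\leq1$ be positive continuous functions on $I$. Suppose that for each $R\in I$ the Higgs bundle $(L,R^2\alpha,\beta)$ has a section with
\begin{equation}\label{eq:bounds}
\kappa(v)<k(R),\qquad|v|<\delta(R).
\end{equation}
We claim that such sections $v_R$ can be chosen continuously in $R$. Lemma~\ref{lem:stable} below provides them near each point of $I$. Cover $I$ by a locally finite chain of such intervals, in which only consecutive ones overlap. On each overlap, pass from one family to the next along geodesic segments, with a fraction $\chi$ depending on $R$ alone. By Lemma~\ref{lem:convex}, this preserves \eqref{eq:bounds}.

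For (1), Proposition~\ref{prop:uniform} below shows that we may take $k(R)=2C_0\Lambda(R)$ and $\delta(R)=\Lambda(R)$, where $C_0$ depends only on $X$. Put $c=\min\{1/2,\,1/(4C_0)\}$. If $|s|\Lambda(R)\leq c$, then $\theta\leq2C_0c+c^2\leq3/4$.

For (2), take the given constant $k$ and $\delta=1$. The expression in \eqref{eq:theta} is a convex combination of $|s|\kappa(v_R)<1$ and $|s|^2\leq1$. The first term has positive weight everywhere, so $\theta<1$ by compactness of $X$.

In both cases, Proposition~\ref{prop:single} and the gauge transformation of Section~\ref{sec:prelim} give structures with properties (i), (ii) and (iv). They vary continuously for $R>0$.

Finally let $R\to0$ with $\hbar$ bounded. The section $\hbar R^2v_R$ has norm at most $|\hbar|R^2$ with respect to $h(R)$, and at most $|\hbar|R$ with respect to $Rh(R)$. By Theorem~\ref{thm:SG}, one of these two metrics converges. So the graph converges uniformly to $L$, while $\nabla_{\hbar,R}$ converges to $\nabla_{\hbar,0}$ and $\|\mu\|_\infty\leq\theta\to0$. This gives (iii) and the continuity at $R=0$.
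\end{proof}

The next lemma says that a bound on the distortion survives small deformations. This needs an argument, because the bound degenerates at the zeros of $\beta$, and these zeros may move or split.

\begin{lemma}\label{lem:stable}
Let $(L_y,\alpha_y,\beta_y)$ be a continuous family of Higgs bundles. At $y=y_0$, let $v$ be a section of $\DD$ with $\kappa(v)<k$ and $|v|<\delta\leq1$. Then for $y$ near $y_0$ there are sections $v_y$, continuous in $y$ in the $C^1$ topology, with $\kappa(v_y)<k$ and $|v_y|<\delta$.
\end{lemma}

\begin{proof}
Identify the Hermitian line bundles $(L_y,h_y)$ with a fixed one. The connections $D$ and $D_{\pm1}$ then vary continuously with $y$. Let $p$ be a zero of $\beta=\beta_{y_0}$, and let $z$ be a coordinate centred at $p$. Near $p$, let $e_y^\pm$ be the solutions of $D_{\pm1}e=0$ with value $v(p)$ at $p$. Let $e_y=m(e_y^+,e_y^-)$ be their hyperbolic midpoint.

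Put $\Psi(e)=\beta_y-\beta_y^*e^2$, so that $De_y^\pm=\mp\Psi(e_y^\pm)$. The map $m$ commutes with isometries, and so
\[
De_y=-\partial_1m\bigl(\Psi(e_y^+)\bigr)+\partial_2m\bigl(\Psi(e_y^-)\bigr).
\]
Evaluated on $\xi$, the right-hand side is real linear in $\beta_y(\xi)$ and smooth in $(e_y^+,e_y^-)$. It vanishes when $e_y^+=e_y^-$, because $\partial_1m=\partial_2m$ on the diagonal. Since $\dist(e_y^+,e_y^-)=O(|z|)$, we obtain
\begin{equation}\label{eq:midpoint}
|De_y(\xi)|_\hyp\leq C|z|\,|\beta_y(\xi)|
\end{equation}
on a fixed disc about $p$, for all $y$ near $y_0$.

At $y_0$, the sections $v$ and $e_{y_0}$ agree at $p$, and their covariant derivatives are $O(|\beta|)$. Integrating along rays, and using that $|\beta(z)|$ is comparable to a power of $|z|$, we get
\[
\dist(v,e_{y_0})\leq C|z||\beta(z)| .
\]
Given a small $\eta>0$, choose a radial function $\chi$ with values in $[0,1]$ which vanishes near $p$, equals $1$ for $|z|\geq\eta$, and satisfies $|z||\mathrm d\chi|\leq\eta$. Let $v_y$ be the point at fraction $\chi$ of the segment from $e_y$ to $v$. Do this at every zero of $\beta$, and put $v_y=v$ elsewhere. By Lemma~\ref{lem:convex},
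\[
\kappa(v_{y_0})\leq\max\{\kappa(v),C\eta\}+C\eta .
\]
For small $\eta$ this is less than $k$, and also $|v_{y_0}|<\delta$.

On the discs where $\chi=0$ we have $v_y=e_y$, so \eqref{eq:midpoint} gives the required bound for all $y$ near $y_0$. Outside these discs $|\beta|$ is bounded below, and the bound persists by continuity. The inequality $|v_y|<\delta$ persists as well.
\end{proof}

\begin{corollary}\label{cor:open}
Let $d>0$ and $R_1>0$, and let $\mathcal U$ be the set of Higgs bundles of degree $d$ with $\kappa(R)<1$ for all $R\in[0,R_1]$. Then $\mathcal U$ is open in the moduli space, and it contains every Higgs bundle satisfying \eqref{eq:div}. Each Higgs bundle in $\mathcal U$ has an interpolating family over $\{R\leq R_1,\ |\hbar R|\leq1\}$. Every Higgs bundle of degree $d$ belongs to $\mathcal U$ when $R_1$ is small enough.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:stable}, $\kappa$ is upper semicontinuous on the moduli space. For $d>0$, the point $(L,R^2\alpha,\beta)$ of this space depends continuously on the Higgs bundle and on $R\in[0,R_1]$. So $\mathcal U$ is open. It contains the locus \eqref{eq:div} by Example~\ref{ex:zero}, and the family is given by Theorem~\ref{thm:main}(2) with $k=1$. The last claim follows from $\kappa(0)=0$ and upper semicontinuity.
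\end{proof}

\begin{remark}
Under \eqref{eq:div} we may take $v_R=0$. Then \eqref{eq:mu} reads $\mu=s\alpha^*/\beta$ and \eqref{eq:theta} reads $\|\mu\|_\infty<1$, as in \cite{SG24,ES26}. For $0<d<g-1$ the section $\beta$ has a zero and $L^2K$ has no base points. So \eqref{eq:div} confines $\alpha$ to a proper linear subspace of $H^0(L^2K)$, whereas $\mathcal U$ is open.
\end{remark}

\section{A uniform bound for the distortion}\label{sec:uniform}

In this section $C$ denotes positive constants which depend only on $X$.

\begin{proposition}\label{prop:uniform}
There is a constant $C_0=C_0(X)$ such that every Higgs bundle on $X$ has a section $v$ of $\DD$ with $|v|\leq\Lambda/2$ and $\kappa(v)\leq C_0\Lambda$.
\end{proposition}

The proof patches together local flat sections, on discs whose size is adapted to the quadratic differential $q=\alpha\beta$. Give $X$ its metric $g_0$ of curvature $-4$, and fix $r_0<1/10$ smaller than the injectivity radius. Define
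\[
r(x)=\max\Bigl\{r\leq r_0:\ r^2\sup_{B(x,r)}|q|_{g_0}\leq1\Bigr\},\qquad\eps=\min\{1,\|\beta\|\}.
\]
The function $r$ is positive. It is $1$-Lipschitz, because $B(y,r-\dist(x,y))\subset B(x,r)$.

Let $z$ be a Poincar\'e disc coordinate centred at $x$, and put $t=z/\tanh r(x)$. Then $B(x,r(x))=\{|t|<1\}$, and on this disc $g_0$ is uniformly comparable to $r(x)^2|dt|^2$. Writing $q=q(t)dt^2$, we have $|q(t)|\leq2$ there. On $\{|t|\leq1/2\}$ the function $r$ lies between $r(x)/2$ and $3r(x)/2$.

\begin{lemma}\label{lem:local}
For each $x\in X$ there is a holomorphic frame of $L$ over $\{|t|<3/4\}$ in which $|\log h|\leq C$ and the holomorphic functions $\alpha(t)$, $\beta(t)$ satisfy
\[
\sup_{|t|<5/8}|\alpha(t)|\leq C\Lambda\eps,\qquad\sup_{|t|<5/8}|\beta(t)|\leq C\eps,\qquad\sup_{|t|\leq1/2}|\beta(t)|\geq\eps/C .
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Put $a=|\alpha(t)|^2h^2$ and $b=|\beta(t)|^2h^{-2}$, so that $ab=|q(t)|^2\leq4$. Let $\omega=(1-|t|^2)^{-2}$. Where $a>0$, equation \eqref{eq:vortex} gives
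\[
\bigl(\log(a/\omega)\bigr)_{t\bar t}=2(a-b-\omega).
\]
The function $a/\omega$ vanishes on the unit circle. At a positive maximum we get $a-4/a\leq\omega$, and hence $a\leq\omega+2\leq3\omega$. So $a\leq3\omega$ on the whole disc. The same argument gives $b\leq3\omega$.

Thus $(\log h)_{t\bar t}=a-b$ is bounded on $\{|t|<3/4\}$. So $\log h$ is the sum of a bounded potential and a harmonic function, and a holomorphic change of frame removes the latter. In the new frame $|\log h|\leq C$. Together with the mean value inequality, this gives
\[
|\alpha(t)|\leq C\min\{1,\|\alpha\|\},\qquad|\beta(t)|\leq C\min\{1,\|\beta\|\}\qquad\text{for }|t|<5/8 .
\]
It remains to check that $\min\{1,\|\alpha\|\}\leq C\Lambda\eps$. If $\|\beta\|\leq1$, then $\Lambda\eps=\|\alpha\|$. Otherwise $\Lambda\eps=\|\alpha\|/(\|\alpha\|^2+\pi d)^{1/2}$ by \eqref{eq:degree}, and the claim follows from $d\leq g-1$.

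\emph{Lower bound when $r(x)<r_0$.} Let $m(\varrho)$ be the maximum of $|q(z)|$ on $|z|=\varrho$, and put $\varrho_0=\tanh r_0$. By compactness of $X$ and of the unit sphere in $H^0(K^2)$, we have $m(\varrho_0)\leq Cm(\varrho_0/2)$, with $C$ independent of $x$ and $q$. Hadamard's three circles theorem then gives $m(\varrho)\leq Cm(\varrho/2)$ for all $\varrho\leq\varrho_0$. The definition of $r(x)$ gives $\sup_{|t|\leq1}|q(t)|\geq1/2$, so $\sup_{|t|\leq1/2}|q(t)|\geq1/C$. As $|\alpha(t)|\leq C$, we conclude that $\sup_{|t|\leq1/2}|\beta(t)|\geq1/C\geq\eps/C$.

\emph{Lower bound when $r(x)=r_0$.} Now $|q|_{g_0}\leq r_0^{-2}$ on a ball of radius $r_0$. By the same compactness, $|q|_{g_0}\leq C$ on all of $X$, and so $r\geq1/C$ everywhere. By the upper bounds, the curvature of $L^{-2}K$ is bounded by $C$ on $X$. Let $p_1,\dots,p_n$ be the zeros of $\beta$ with multiplicity, where $n\leq2g-2$. Green's formula for $\log|\beta|_{g_0}$ shows that, for some number $A>0$,
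\[
C^{-1}A\prod_j\dist(y,p_j)\leq|\beta|_{g_0}(y)\leq CA\prod_j\dist(y,p_j)\qquad(y\in X).
\]
The product is at most $C$ on $X$, and its supremum over any ball of radius $r_0/3$ is at least $1/C$. Hence $\eps\leq\|\beta\|\leq CA\leq C\sup_{|t|\leq1/2}|\beta(t)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
If $\alpha=0$, take $v=0$. Assume $\alpha\neq0$, so that $\Lambda>0$.

\emph{Local sections.} Let $v_x$ be the solution of $D_\Lambda v=0$ on $B(x,r(x))$ which vanishes at $x$. The section $u=v_x/\Lambda$ satisfies
\[
\mathrm d_hu=-(\beta+\Lambda^{-1}\alpha^*)+(\Lambda\alpha+\beta^*)u^2 .
\]
By Lemma~\ref{lem:local}, $|\mathrm d_hu|\leq C\eps(1+|u|^2)|dt|$ for $|t|\leq1/2$, wherever $u$ is finite. Integrating along rays, we find $\eta\in(0,1/4]$, depending only on $X$, such that $|u|\leq\eps/2$ for $|t|\leq2\eta$. Also $Dv_x=-\Lambda(\beta-\beta^*u^2)$. Thus on $\{|t|\leq2\eta\}$ we have
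\begin{equation}\label{eq:vx}
|v_x|\leq\Lambda\eps/2,\qquad|\mathrm d_hv_x|_{g_0}\leq C\Lambda\eps/r(x),\qquad|Dv_x(\xi)|\leq2\Lambda|\beta(\xi)| .
\end{equation}

\emph{Cut-off functions.} Consider all the functions $\beta(t)/\eps$, for all Higgs bundles and all points $x$. By Lemma~\ref{lem:local} they lie in a compact family of holomorphic functions on $\{|t|<5/8\}$ which does not contain $0$. Every member of this family is free of zeros on some closed round annulus in $\{\eta<|t|<2\eta\}$, centred at the origin. By compactness, we can choose for each $x$ such an annulus $\mathcal A_x$, of width at least $1/C$, with
\begin{equation}\label{eq:annulus}
|\beta|_{g_0}\geq\frac{\eps}{Cr(x)}\qquad\text{on }\mathcal A_x .
\end{equation}
Let $\chi_x$ be a smooth function with values in $[0,1]$ which equals $1$ on the disc enclosed by $\mathcal A_x$, vanishes outside the outer circle of $\mathcal A_x$, and satisfies $|\mathrm d\chi_x|_{g_0}\leq C/r(x)$.

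\emph{Patching.} Choose a maximal set of points $x_1,\dots,x_n$ such that the balls $B(x_j,\eta r(x_j)/10)$ are disjoint, and use the subscript $j$ for the objects attached to $x_j$. Since $r$ is $1$-Lipschitz, the discs $\{|t_j|<\eta\}$ cover $X$. Comparing areas shows that each point lies in at most $C$ of the discs $\{|t_j|\leq2\eta\}$. Put
\[
\psi_j=\chi_j\prod_{i<j}(1-\chi_i),\qquad v=\sum_j\psi_jv_j .
\]
Then $\sum_j\psi_j=1$, so $|v|\leq\Lambda/2\leq1/2$.

Suppose that a point $y$ lies in none of the annuli $\mathcal A_j$. Near $y$ each $\chi_j$ is then identically $0$ or identically $1$. So $v$ coincides near $y$ with a single $v_j$, and $|Dv(\xi)|\leq2\Lambda|\beta(\xi)|$ by \eqref{eq:vx}.

Suppose instead that $y$ lies in some $\mathcal A_j$. Measuring with $g_0$, Lemma~\ref{lem:local} and \eqref{eq:vx} give at $y$
\[
|Dv|\leq\sum_i\bigl(|\mathrm d\psi_i||v_i|+\psi_i|\mathrm d_hv_i|\bigr)+2|\alpha|\leq\frac{C\Lambda\eps}{r(y)} .
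\]
By \eqref{eq:annulus}, this is at most $C\Lambda|\beta|$. Since $1-|v|^2\geq3/4$, the two cases together give $\kappa(v)\leq C_0\Lambda$.
\end{proof}

\section{Geometric interpretation of results}\label{sec:geometry}

\subsection{Curves in Teichm\"uller space}
By \eqref{eq:mu}, the surface $X_\mu$ of Theorem~\ref{thm:main}(1) lies at distance $O(\Lambda|s|)$ from $X$. We now show that no other structure with the same holonomy and total branching order is essentially closer. Define
\[
N=\max_{0\neq a\in H^0(L^2K)}\ \frac{\bigl|\int_Xa\,\alpha^*\bigr|}{\int_X|a\beta|},
\]
where $a\,\alpha^*$ stands for the area element $a(z)\overline{\alpha(z)}h^2\,dx\,dy$. Taking $a=\alpha$ and applying the Cauchy--Schwarz inequality gives, for $\alpha\neq0$,
\begin{equation}\label{eq:N}
N\geq\frac{\|\alpha\|^2}{\int_X|\alpha\beta|}\geq\Lambda .
\end{equation}

\begin{theorem}\label{thm:distance}
Fix a Higgs bundle with $d>0$. There is a constant $C$ such that the following holds for all small $\zeta\neq0$. If $Y\in\Teich$ carries a branched projective structure with the holonomy of $\nabla_\zeta$ and total branching order $2g-2-2d$, then
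\[
d_T(X,Y)\geq(N-C|\zeta|)\,|\zeta|^2 .
\]
\end{theorem}

\begin{proof}
Write $Y=X_\mu$, with $\mu=s\nu$ of minimal norm. We may assume $\|\nu\|_\infty\leq N$, since otherwise there is nothing to prove. The structure is given by a line subbundle $L'\subset E$ of degree $d$ which is holomorphic over $X_\mu$. Over $X$ it is continuous and of class $W^{1,2}$. In this proof, constants may depend on the Higgs bundle, but not on $\zeta$, $\mu$ or $L'$.

Let $dA$ be an area form of total mass $1$, and let $h_*$ be a metric on $L$ with curvature proportional to $dA$. Give $E$ the metric $h_*\oplus h_*^{-1}$, with Chern connection $\nabla_*$. Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto $L'$ and $L$. Let $\phi\in[0,1]$ be the sine of the angle between these lines, which is the operator norm of $\Pi-\Pi_0$. Write $b'$ and $b''$ for the $(1,0)$ and $(0,1)$ parts of $(1-\Pi)\nabla_*\Pi$.

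The Chern--Weil formula holds for $L'$, by approximation with smooth subbundles. It reads
\[
\pi\deg(L')=\pi d\int_X(1-2\phi^2)\,dA-\|b'\|^2+\|b''\|^2 .
\]
Since $\deg(L')=d$, this gives
\begin{equation}\label{eq:CW}
2\pi d\int_X\phi^2\,dA+\|b'\|^2=\|b''\|^2 .
\end{equation}

Let $\Phi=\begin{psmallmatrix}0&\alpha\\\beta&0\end{psmallmatrix}$ and $\Phi^*=\begin{psmallmatrix}0&\beta^*\\\alpha^*&0\end{psmallmatrix}$. Then $\nabla_\zeta=\nabla_*+\vartheta+\zeta^{-1}\Phi+\zeta\Phi^*$, where $\vartheta$ is a fixed diagonal $(1,0)$-form. The subbundle $L'$ is preserved by $\nabla_\zeta^{0,1}-\mu\nabla_\zeta^{1,0}$, which means that
\begin{equation}\label{eq:hol}
b''=\mu b'-(1-\Pi)\Theta\Pi,\qquad\Theta=\zeta(\Phi^*-\nu\Phi)-\mu\vartheta .
\end{equation}
Here $\mu=O(|\zeta|^2)$ and $\Theta=O(|\zeta|)$. Substituting \eqref{eq:hol} into \eqref{eq:CW} and using $d>0$, we find that the $L^2$-norms of $b'$ and $\phi$ are $O(|\zeta|)$.

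Let $p$ be the lower left entry of $\Pi$, a section of $L^{-2}$. Then $\bar\partial p$ is the lower left entry of $(\nabla_*\Pi)^{0,1}=b''+(b')^*$. Since $(b')^*=\Pi(b')^*(1-\Pi)$, the contribution of $(b')^*$ is $O(\phi^2|b'|)$. The lower left entry of $\Theta$ is $\zeta(\alpha^*-\nu\beta)$. So \eqref{eq:hol} gives
\[
\bar\partial p=-\zeta(\alpha^*-\nu\beta)+O\bigl(|\zeta|\phi+|\zeta|^2|b'|+\phi^2|b'|\bigr).
\]
By the Cauchy--Schwarz inequality, the error term has $L^1$-norm $O(|\zeta|^2)$. Let $a$ attain the maximum defining $N$. By Stokes' theorem $\int_Xa\wedge\bar\partial p=0$, and hence
\[
\Bigl|\int_Xa\,\alpha^*\Bigr|\leq\|\nu\|_\infty\int_X|a\beta|+O(|\zeta|).
\]
Thus $\|\nu\|_\infty\geq N-C|\zeta|$. The result follows, because $d_T(X,Y)\geq|\zeta|^2\|\nu\|_\infty$.
\end{proof}

\begin{corollary}\label{cor:radius}
Let $d>0$ and $\alpha\neq0$, and fix $R>0$. Let $s\mapsto Y_s$ be a holomorphic map from $\{|s|<\varrho\}$ to $\Teich$ with $Y_0=X$. Suppose that, for $s=\hbar^2R^2\neq0$, the surface $Y_s$ carries a branched projective structure with the holonomy of $\nabla_{\hbar,R}$ and total branching order $2g-2-2d$. Then
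\[
\varrho\leq1/N(R)\leq1/\Lambda(R).
\]
\end{corollary}

\begin{proof}
By Royden's theorem \cite{Roy71}, $d_T$ is the Kobayashi distance of $\Teich$. Hence $d_T(X,Y_s)\leq\artanh(|s|/\varrho)$. Compare this with Theorem~\ref{thm:distance} as $s\to0$, and use \eqref{eq:N}.
\end{proof}

\subsection{Degenerating surfaces}
By Corollary~\ref{cor:radius} with $R=1$, a Higgs bundle with $N>1$ has no interpolating family over $\{|\hbar R|<1\}$. Moreover, the constant of Theorem~\ref{thm:main} satisfies $c(X)\leq1/N$ for every Higgs bundle on $X$ with $d>0$. The next result therefore completes the proof of statement (4) of the introduction.

\begin{proposition}\label{prop:degenerate}
Let $0<d<g-1$. There are Riemann surfaces $X_t$ of genus $g$, with Higgs bundles of degree $d$ on them, such that $N\to\infty$ as $t\to0$.
\end{proposition}

\begin{proof}
We use the description of Higgs bundles by harmonic maps \cite{Hit87,Don87}. Let $\rho$ be a representation into the orientation preserving isometries of the disc, with Euler number $2d>0$. It lifts to $\slr$, and on any Riemann surface it comes from a Higgs bundle of degree $d$. The equivariant harmonic map $u$ minimises the energy. For the metric of curvature $-4$ it satisfies $|\partial u|=|\beta|$ and $|\bar\partial u|=|\alpha|$. So its energy is $\|\alpha\|^2+\|\beta\|^2$, and its Jacobian is $|\beta|^2-|\alpha|^2$, with integral $\pi d$.

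By \cite{McO88,Tro91}, a closed surface has a hyperbolic metric with prescribed cone angles whenever the Gauss--Bonnet formula predicts a positive area. Choose two such surfaces, of curvature $-4$:
\begin{itemize}
\item $S_1$, of genus $g-1$, with one cone point of angle $(4(g-2-d)+1)\pi$, and area $A_1=\pi d+\pi/4$;
\item $S_2$, of genus $1$, with one cone point of angle $\pi$, and area $A_2=\pi/4$.
\end{itemize}
Let $u_1$ be the developing map of $S_1$, and let $u_2$ be the complex conjugate of the developing map of $S_2$. Normalise both so that the cone point goes to $0$. In suitable coordinates $z_i$ at the cone points, $u_1$ is a power of $z_1$ and $u_2$ is a power of $\bar z_2$. Both have local monodromy $v\mapsto-v$.

Remove the discs $\{|z_i|<t\}$ and glue by $z_1z_2=t^2$, to obtain a Riemann surface $X_t$ of genus $g$. The two holonomies combine into a representation $\rho$ of $\pi_1(X_t)$. Multiply each $u_i$ by a function of $|z_i|/t$ which vanishes near $|z_i|=t$ and equals $1$ for $|z_i|\geq2t$. This produces a $\rho$-equivariant map with energy $A_1+A_2+o(1)$ and signed area $A_1-A_2+o(1)=\pi d+o(1)$. Hence $\rho$ has Euler number $2d$, and its harmonic map $u$ has energy $\mathcal E\leq A_1+A_2+o(1)$.

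The annulus $\{t\leq|z_1|\leq\sqrt t\}$ has modulus tending to infinity, while $\mathcal E$ stays bounded. So it contains a circle $\gamma$ whose image under $u$ has length $o(1)$. This image joins a point of the disc to its negative, so it lies within $o(1)$ of $0$. The circle $\gamma$ cuts $X_t$ into $\Sigma_1\subset S_1$ and its complement $\Sigma_2$. Let $J_i$ be the integral of the Jacobian of $u$ over $\Sigma_i$.

Let $\lambda$ be the rotation invariant primitive of the area form of the disc. Applying Stokes' theorem to the geodesic homotopy from $u$ to $u_1$ over $\Sigma_1$, we get
\[
J_1-\operatorname{Area}(\Sigma_1)=\int_{\partial\Sigma_1}(u^*\lambda-u_1^*\lambda)=o(1).
\]
So $J_1=A_1+o(1)$, and $J_2=\pi d-J_1=-A_2+o(1)$. It follows that
\[
2\int_{\Sigma_1}|\alpha|^2+2\int_{\Sigma_2}|\beta|^2=\mathcal E-J_1+J_2=o(1).
\]
The Cauchy--Schwarz inequality on each $\Sigma_i$ now gives $\int_{X_t}|\alpha\beta|\to0$. On the other hand $\|\alpha\|^2\geq-J_2\to\pi/4$. By \eqref{eq:N}, $N\to\infty$.
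\end{proof}

\subsection{Reality properties}
By Proposition~\ref{prop:single}, a Higgs bundle with $\kappa<1$ has the holonomy of a branched hyperbolic structure. The same method gives a criterion in terms of Lipschitz maps.

\begin{proposition}
Suppose that the holonomy of $(L,\alpha,-\beta)$ has a smooth equivariant map $F$ to the disc with $|\mathrm dF(\xi)|_\hyp\leq\ell\,|\beta(\xi)|$ for all $\xi$, where $\ell<2$. Then the holonomy of $(L,\alpha,\beta)$ is that of a branched hyperbolic structure with branching divisor $\Div(\beta)$.
\end{proposition}

\begin{proof}
The flat disc bundle of $(L,\alpha,-\beta)$ is $(\DD,D_{-1})$. So $F$ is a section $v$ of $\DD$, with $\mathrm dF=D_{-1}v$. The second fundamental form of $L_v$ for $\nabla_1$ is $W=D_1v=D_{-1}v+2(\beta-\beta^*v^2)$. Hence
\[
|W(\xi)-2\beta(\xi)|\leq\bigl(\ell(1-|v|^2)+2|v|^2\bigr)|\beta(\xi)| .
\]
The factor in brackets has maximum less than $2$, so Lemma~\ref{lem:criterion} applies with $\lambda=2$. The structure is hyperbolic because $|v|<1$.
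\end{proof}

\begin{remark}
Some hypothesis is needed at $|\hbar R|=1$ on every $X$, even if holomorphy is dropped. This is shown by the examples of Tan \cite{Tan94}. For $0<d<g-1$, collapse handles to get a map of degree one from $M$ to a hyperbolic surface of genus $d+1$. The induced representation comes from a Higgs bundle of degree $d$. A branched hyperbolic structure with this holonomy would give a holomorphic map of degree one between surfaces of different genera, which is impossible. Goldman conjectured that representations with non-zero Euler number and dense image are never exceptional in this way. Deroin and Tholozan \cite{DT26} have proved this for Euler number $\pm(2g-3)$, and Lin \cite{Lin26} has proved it for almost every representation.
\end{remark}

\subsection{Further questions}
Corollary~\ref{cor:radius} obstructs only holomorphic families, and Tan's examples concern only $|\hbar R|=1$. It remains open whether every Higgs bundle has a continuous family of structures of total branching order $2g-2-2d$ on the whole region $|\hbar R|<1$, starting at the partial oper. It would also be interesting to find the rate at which $c(X)$ decays as $X$ degenerates, and to know whether Theorem~\ref{thm:main}(1) has an analogue for $\slc$-Higgs bundles with unstable underlying bundle.

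\end{document}
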